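# A Sharp Threshold for Community Recovery with Vanishing Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Community recovery is the task of inferring hidden groups of vertices from a graph. In the sparse block model with $q$ communities, average degree $d$ and signal strength $\lambda$, efficient recovery is conjectured to require $d\lambda^2>1$. Kanade, Mossel and Schramm showed that for large $q$, a few revealed labels let a local algorithm work whenever $d\lambda>1$. They left open the effect of *noisy* labels. Zhang, Moore and Zdeborová predicted that the accuracy jumps at a critical amount of label information. In this paper, we settle both questions for large $q$. Throughout the regime $d\lambda>1>d\lambda^2$, we prove that the optimal local accuracy is discontinuous, and we locate the jump up to a factor $1+o(1)$, for exact and for noisy labels. With $\kappa=\log d/\log(1/\lambda)$, the critical fraction of exact labels is $(1.248\ldots+o(1))\,q^{1-\kappa}/(\log_{1/\lambda}q)^2$. The algorithm looks for local trees with labelled leaves, as in attributed graph alignment. A fractional moment bound shows that no local algorithm does better.

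## I. Introduction

***Community recovery in the block model.*** In the stochastic block model, each of $n$ vertices belongs to an independent uniform community $\sigma_v\in[q]$. Given the communities, each pair $u,v$ is joined independently with probability
$$\tfrac dn\big(1-\lambda+\lambda q\,\mathbb 1\{\sigma_u=\sigma_v\}\big),\qquad 0<\lambda<1.$$
For fixed $q$, the communities can be partially recovered in polynomial time above the Kesten–Stigum bound, that is, when $d\lambda^2>1$ [3]. Below the bound, efficient recovery is conjectured to be impossible [2], and low-degree polynomials provably fail [4].

***Block models with side information.*** In applications, one usually knows something about a few of the vertices. We model this by giving each vertex a *tag*, independently, with probability $\alpha$. The tag equals $\sigma_v$ with probability $\mu$ and is otherwise uniform in $[q]$. The case $\mu=1$ is the model of *revealed labels*, and the case $\alpha=1$ is the model of *noisy labels*. How much side information is needed to cross the Kesten–Stigum bound?

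***The label requirement in prior work.*** Kanade, Mossel and Schramm [5] proved that if $d\lambda>1$, then any fixed fraction of revealed labels lets a local algorithm classify a constant fraction of the vertices, once $q$ is large enough. They posed the effect of noisy labels as an open problem. In the other direction, for fixed $q$, sufficiently weak observations are not amplified on a tree below the Kesten–Stigum bound [7], [8]. Using the cavity method, Zhang, Moore and Zdeborová [6] predicted a discontinuous transition between these behaviours. To our knowledge, neither the discontinuity nor the order of the critical amount has been proved.

***Our results.*** Write
$$a\triangleq d\lambda,\qquad \lg x\triangleq\frac{\log x}{\log(1/\lambda)},\qquad \kappa\triangleq\lg d,\qquad H\triangleq\lg q.$$
Then $d\lambda^\kappa=1$ and $a=\lambda^{1-\kappa}$. The regime $d\lambda>1>d\lambda^2$ corresponds to $1<\kappa<2$. We show that in this regime local recovery succeeds or fails according to whether
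$$\alpha\mu^\kappa q^{\kappa-1}H^2$$
is above or below an explicit constant.

- The argument of [5] needs $q$ to exceed the square of the neighbourhood size, so at best it reaches $\alpha\approx q^{-(\kappa-1)/(2\kappa)}$. We obtain the correct exponent, logarithmic factor and leading constant, for every noise level.
- Compared with [6], we prove the predicted discontinuity for all large $q$ and give its location. Small $q$, which [6] studies numerically, is not covered.
- Without side information, the Kesten–Stigum bound can be crossed when $q=n^\chi$ and $\chi>1/2$ [9], [10]. The threshold $d\lambda^{1/\chi}=1$ proposed in [9] reads $q^\kappa=n$, so the same exponent appears there. We follow [5] instead, and let $n\to\infty$ before $q\to\infty$.

Our converse covers all local algorithms, including belief propagation run for $o(\log n)$ rounds from the uninformative initialization. It is not a lower bound for all polynomial-time algorithms.

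***Why does so little side information suffice?*** Our approach resembles the alignment algorithm of Wang, Wang and Wang [1], which counts local trees whose leaves are *labelled* attributes. Each branch then carries a signal whose identity is known, and a constant number of independent branches overcomes a union bound, a device we borrow for Algorithm 2. Here we treat each $c\in[q]$ as an attribute, attached to the vertices tagged $c$.

The following heuristic guides the proofs. A tag $c$ multiplies the likelihood of $c$ by about $\mu q$. Each edge attenuates this evidence by $\lambda$, and evidence from different branches multiplies. So a tree with $e$ edges and $j$ leaves tagged $c$ has *score* $y=j\lg(\mu q)-e$. A given shape occurs inside the root's community about
$$a^e(\alpha\mu)^j=a^{-y}(\alpha\mu^\kappa q^{\kappa-1})^j$$
times. A binary tree has $2j-1$ segments, each with order $H$ admissible lengths. Summing over shapes therefore gives a power series in $\alpha\mu^\kappa q^{\kappa-1}H^2$, whose radius of convergence is the threshold. Unlike the depth-two trees of [1], our trees must have unbounded size.

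Two further ingredients are borrowed. The rule that two branches at the root must agree comes from [11], [5]. Our score recursion is a truncated relative of the recursion of Collet, Eckmann, Glaser and Martin [12] and of Derrida and Retaux [13]. The transport–convolution equation below, with its Bessel-type stationary solutions, is familiar from that model.

***More details on local recovery.*** A local algorithm estimates $\sigma_v$ from the tagged neighbourhood of $v$ of radius $o(\log n)$, and may use independent randomness. Its accuracy is the expected fraction of correctly classified vertices.

The *broadcast tree* has a root $o$ with a uniform community, and every vertex has $\mathrm{Poi}(d)$ children. Each edge is *open* with probability $\lambda$. A child copies its parent's community along an open edge and otherwise draws a uniform one. Tags are generated as above.

For fixed $q,d,\lambda$, a neighbourhood of radius $o(\log n)$ can be coupled with this tree, communities included, so that they agree with probability tending to one [15], [5, Lemma 1]. Let $\mathcal F_t$ record the tree up to depth $t$ and the tags at depths less than $t$. As $n\to\infty$, the optimal accuracy of local algorithms is therefore
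$$\mathrm{Acc}(\alpha,\mu)\triangleq\sup_t\,\mathsf E\max_c\mathsf P(\sigma_o=c\mid\mathcal F_t).$$
It is nondecreasing in $\alpha$ and $\mu$, since tags can be erased or randomized. From now on we work on the tree, $d$ and $\lambda$ are fixed, and all asymptotics are as $q\to\infty$.

## II. Main Results and Proposed Algorithms

### A. Feasible and infeasible regions

Let $\beta$ be the survival probability of a $\mathrm{Poi}(a)$ branching process, and let $\beta_2\triangleq\mathsf P(\mathrm{Poi}(a\beta)\ge2)$. Both are positive when $a>1$.

**Theorem 1 (Accuracy gap).** *Suppose $d\lambda>1$ and $\epsilon>0$. For all large $q$ and every $(\alpha,\mu)$, either $\mathrm{Acc}\le H^{-3}$ or $\mathrm{Acc}\ge\beta_2-\epsilon$.*

Let $J_0,J_1$ be the Bessel functions of the first kind. Their first positive zeros are $j_0\approx2.405$ and $j_1\approx3.832$. For $\theta\in(1/2,1]$, define
$$\Lambda(\theta)\triangleq\max_{0\le z\le j_1}\frac{zJ_1(z)}{J_0((1-\theta)z)}.$$

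**Theorem 2 (Sharp threshold).** *Suppose $d\lambda>1>d\lambda^2$. Let $\alpha,\mu$ depend on $q$ in such a way that*
$$\alpha\mu^\kappa q^{\kappa-1}H^2\to m\in(0,\infty),\qquad \frac{\log(\mu q)}{\log q}\to\theta.\tag{1}$$

1. *If $m>\Lambda(\theta)$, then Algorithms 1 and 2 achieve accuracy at least $\beta_2-o(1)$.*
2. *If $m<\Lambda(\theta)$, then $\mathrm{Acc}\le q^{1/\kappa-1}$ for all large $q$.*

Since $\alpha\le1$, condition (1) forces $\theta\ge1/\kappa>1/2$. It also gives $\alpha\mu=q^{-\Omega(1)}$.

**Corollary 1.** *Suppose $d\lambda>1>d\lambda^2$. For all large $q$, the functions $\mathrm{Acc}(\cdot,1)$ and $\mathrm{Acc}(1,\cdot)$ jump from at most $H^{-3}$ to at least $\beta_2-o(1)$. The jumps occur, respectively, at*
$$\alpha_c=(1+o(1))\,j_0J_1(j_0)\,\frac{q^{1-\kappa}}{H^2},\qquad \mu_c=(1+o(1))\left(\Lambda(1/\kappa)\,\frac{q^{1-\kappa}}{H^2}\right)^{1/\kappa}.$$

**Remark 1 (The effect of noise).** Since $\mathrm{Acc}(1,\mu)\ge\mu$, Theorem 1 alone extends the result of [5] to noisy labels. Corollary 1 gives the exact price of noise. About $q^{1-\kappa}n$ correct labels suffice if their positions are known, whereas about $q^{(1-\kappa)/\kappa}n$ are needed if they are hidden among random labels. For $d=8$ and $\lambda=1/4$, these are $q^{-1/2}n$ and $q^{-1/3}n$, up to logarithms.

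### B. Proposed tagged-tree algorithm for shortlisting

The first algorithm narrows down the candidate communities. A *$\xi$-shortlist* is a rule that computes a set $\mathcal L_v\subseteq[q]$ from the tagged subtree below $v$, up to some finite depth. It may use independent randomness, and for all $c\ne c'$ it must satisfy
$$\mathsf P(c\in\mathcal L_v\mid\sigma_v=c)\ge H^{-3},\qquad \mathsf P(c\in\mathcal L_v\mid\sigma_v=c')\le2q^{-\xi}.\tag{2}$$

Let $\zeta\triangleq H^{-2}$ and $\lambda_1\triangleq\lambda e^{-\zeta}$. Define $y_0$ by $\lambda_1^{y_0}=e^\zeta/(\mu q)$, so that $y_0=\lg(\mu q)-O(1/H)$.

> **Algorithm 1: Shortlisting by tagged trees** (parameters $\xi,t$)
>
> Treat each $c\in[q]$ separately. Initially no vertex has a $c$-score. In each of $t$ rounds, recompute the score of every vertex $v$ from its children's previous scores:
>
> 1. If $v$ is tagged $c$ and no child has a score, give $v$ the score $y_0$.
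> 2. If $v$ is not tagged $c$ and exactly one child has a score, say $y$, give $v$ the score $y-1$, provided this is at least $\xi H$.
> 3. If $v$ is not tagged $c$ and exactly two children have scores, say $y,y'$, give $v$ the score $y+y'-2$, provided this is at most $(1-\xi)H$.
>
> In all other cases $v$ has no score. Return $\mathcal L_v=\{c: v\text{ has a }c\text{-score}\}$.

Thus a score $jy_0-e$ at $v$ certifies a tree rooted at $v$ with $e$ edges and $j$ leaves tagged $c$.

### C. Refinement algorithm for constant accuracy

> **Algorithm 2: Refinement** (input: a $\xi$-shortlist)
>
> 1. Set $k=\lceil1/\xi\rceil$ and $h=\lceil4\log H/\log a\rceil$.
> 2. Say that a child $w$ of the root *supports* $c$ if at least $k$ descendants $v$ of $w$, exactly $h$ generations below $w$, have $c\in\mathcal L_v$.
> 3. If exactly one $c$ is supported by at least two children, return it. Otherwise guess arbitrarily.

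**Remark 2 (Complexity).** Together, the algorithms inspect a ball whose radius does not depend on $n$. Their expected total running time on the graph is $O(n)$, with a constant that depends on $q$. The number of rounds $t$ can be found in advance from the deterministic recursion (6).

## III. Main Ideas in Locating the Threshold

We derive the theorems from four propositions, which are proved in Appendices A–D.

### A. The generating function of tagged trees

Divide the scores by $H$. The weighted count of tagged trees then leads to the equation
$$f(x)=m\,\mathbb 1\{x<\theta\}+\frac12\int_x^1(f*f)(y)\,dy,\qquad 0\le x\le1,\tag{3}$$
where functions on $[0,1]$ are extended by zero. The first term counts paths that end at a tag. The second counts trees according to their first branching point.

**Proposition 1.** *Let $\theta\in(1/2,1]$ and $m>0$.*

*(a) If (3) has a bounded nonnegative solution, then $m\le\Lambda(\theta)$.*

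*(b) If $m<\Lambda(\theta)$, there are $m_1>m$, $\eta>0$ and a continuous $\rho\ge0$ such that $\bar f(x)\triangleq m_1\mathbb 1\{x<\theta\}+\int_x^1\rho$ satisfies $\rho\ge\frac12\bar f*\bar f+\eta$ on $[0,1]$.*

### B. Shortlisting and refinement

**Proposition 2.** *In the setting of Theorem 2, suppose $m>\Lambda(\theta)$. There is a constant $\xi>0$ such that, for all large $q$, Algorithm 1 is a $\xi$-shortlist for some $t$.*

**Proposition 3.** *Suppose $a>1$ and fix $\xi\in(0,1]$. Given any $\xi$-shortlist, Algorithm 2 has accuracy at least $\beta_2-o(1)$. The error term depends only on $q,d,\lambda,\xi$.*

### C. A fractional moment of the posterior

Let $X_t(c)\triangleq q\,\mathsf P(\sigma_o=c\mid\mathcal F_t)-1$.

**Proposition 4.** *In the setting of Theorem 2, suppose $m<\Lambda(\theta)$. Then*
$$\sup_t\mathsf E\big[X_t(1)^\kappa;\,X_t(1)\ge1\big]=O(1/H).$$

### D. Proofs of Theorems 1 and 2 and Corollary 1

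Suppose $\mathrm{Acc}>H^{-3}$. At some finite depth, the posterior mode with uniform tie-breaking is then correct with probability above $H^{-3}$. By symmetry, it returns each wrong community with probability at most $1/(q-1)$. It is therefore a $1$-shortlist, and Proposition 3 proves Theorem 1.

Propositions 2 and 3 prove the first part of Theorem 2. For the second part, note that
$$\max_cX_t(c)\le1+\Big(\sum_{c:\,X_t(c)\ge1}X_t(c)^\kappa\Big)^{1/\kappa}.$$
Jensen's inequality and Proposition 4 give $\mathrm{Acc}\le q^{-1}\big(2+O(q/H)^{1/\kappa}\big)$, which is at most $q^{1/\kappa-1}$ for large $q$.

For Corollary 1, define $\alpha_c$ and $\mu_c$ as the infima of the parameters for which $\mathrm{Acc}>H^{-3}$. Monotonicity and Theorem 1 give the jumps. Theorem 2 locates them, with $\theta=1$ and $\theta=1/\kappa$ respectively. Finally, $(zJ_1(z))'=zJ_0(z)$ gives $\Lambda(1)=j_0J_1(j_0)=1.248\ldots$ ∎

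## Appendix A. Generating Function Computation

We prove Proposition 1. For $z>0$, let $g_1(x)=zJ_1(zx)/x$ and $g_0(x)=J_0(zx)$ on $[0,\infty)$. Their Laplace transforms are $\sqrt{s^2+z^2}-s$ and $1/\sqrt{s^2+z^2}$. Comparing transforms gives
$$g_1(x)=\frac{z^2}2-\frac12\int_0^xg_1*g_1,\qquad g_0(x)=1-\int_0^xg_1*g_0.$$
On $[0,1]$, define
$$f_{z,m}(x)\triangleq g_1(x)-m\,g_0(x-\theta)\mathbb 1\{x\ge\theta\}.$$
Since $2\theta>1$, the second term convolved with itself vanishes on $[0,1]$. Hence $f_{z,m}$ solves
$$f(x)=\frac{z^2}2-m\,\mathbb 1\{x\ge\theta\}-\frac12\int_0^xf*f.\tag{4}$$
By Gronwall's inequality, it is the only bounded solution.

*Part (a).* A bounded nonnegative solution $f$ of (3) solves (4) with $z^2=2f(0)>0$. So $f=f_{z,m}$.

Suppose $z\ge j_1$, and let $x_1=j_1/z\le1$, so that $g_1(x_1)=0$. Since $g_1=f\ge m$ on $[0,\theta)$, we have $x_1\ge\theta$. Then $0\le z(x_1-\theta)<j_1/2<j_0$, which gives $f(x_1)<0$, a contradiction.

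Therefore $z<j_1$. The condition $f(1)=0$ now gives
$$m=m(z)\triangleq\frac{zJ_1(z)}{J_0((1-\theta)z)}\le\Lambda(\theta).$$

*Part (b).* For $z\in(0,j_1)$, the function $f_z\triangleq f_{z,m(z)}$ vanishes at $1$ and hence solves (3). It is positive on $[0,\theta)$. We claim that it is nonnegative everywhere.

If $f_z*f_z>0$ on $[\theta,1]$, then $f_z\ge0$ by (3). Conversely, if $f_z\ge0$, then $f_z\ge m(z)$ on $[0,\theta)$, and so
$$(f_z*f_z)(x)\ge m(z)^2(2\theta-1)x\qquad\text{on }[0,1].\tag{5}$$
The set $\{z:f_z\ge0\}$ is thus both open and closed in $(0,j_1)$. It contains all small $z$, because $2z^{-2}f_z\to\mathbb 1_{[0,\theta)}$ uniformly as $z\to0$. This proves the claim.

Choose $z$ with $m(z)>m$, and choose $\tau\in(m/m(z),1)$. Set $m_1=\tau m(z)$ and $\rho=\frac\tau2f_z*f_z+\eta$. Then $\bar f=\tau f_z+\eta(1-x)$, so for $\eta\le1$,
$$(\bar f*\bar f)(x)\le\tau^2(f_z*f_z)(x)+C\eta x.$$
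By (5), the right side is at most $\tau(f_z*f_z)(x)$ when $\eta$ is small. ∎

## Appendix B. Proof of Proposition 2

***Step 1: Choice of $\xi$.*** For $0<\xi<1/8$, let $f_0^\xi=0$ and
$$f_{j+1}^\xi(x)=\mathbb 1\{x\ge\xi\}\Big(m\,\mathbb 1\{x<\theta\}+\frac12\int_{(x,1-\xi)}f_j^\xi*f_j^\xi\Big).$$
These functions are bounded and nonincreasing on $[\xi,1]$. They increase as $j$ grows and as $\xi$ shrinks. By monotone convergence, their supremum $f$, which may be infinite, solves (3) on $(0,1]$.

For $y\in(1/2,\theta)$ we have $(f*f)(y)\ge m\int_0^{1/2}f$. So if $f(1/2)$ were finite, $f$ would be integrable, and then bounded by (3). This contradicts Proposition 1(a). We can therefore fix $\xi$ and $j_*$ with $f_{j_*}^\xi(1/2)\ge200$.

***Step 2: Scores are rarely misleading.*** Fix $c$. Let $p_t(y)$ and $p'_t(y)$ be the probabilities that the root has score $y$ after round $t$, given $\sigma_o=c$ and given $\sigma_o\neq c$ respectively. Let $\bar p_t=p_t/q+(1-1/q)p_t'$. Scores lie in a countable subset of $[\xi H,H]$. We write $|p|=\sum_yp(y)$.

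Given $\sigma_o=c$, the numbers of children with each score are independent Poisson variables with means $u=ap_t+(d-a)\bar p_t$. The root is tagged $c$ with probability $\pi=\alpha\mu+\alpha(1-\mu)/q$. Hence, for $y\ge\xi H$,
$$p_{t+1}(y)=e^{-|u|}\Big[\pi\mathbb 1_{\{y=y_0\}}+(1-\pi)u(y+1)+\tfrac{1-\pi}2(u*u)(y+2)\mathbb 1_{\{y\le(1-\xi)H\}}\Big].\tag{6}$$
The same formula gives $p'_{t+1}$, with $u'=ap'_t+(d-a)\bar p_t$ and $\pi'=\alpha(1-\mu)/q$.

We claim that if $|p_s|\le H^{-3}$ for all $s<t$, then
$$\bar p_t(y)\le\lambda_1^y\,p_t(y)\qquad\text{for all }y.\tag{7}$$
This is trivial for $t=0$. Assume (7) and $|p_t|\le H^{-3}$. Then $p_t'\le\bar p_t\le p_t$ and $|u|\le dH^{-3}$, so $(1-\pi)e^{-|u|}\ge e^{-\zeta}$ for large $q$. Moreover,
$$u'(y)\le d\bar p_t(y)\le e^{-\zeta}\lambda_1^{y-1}u(y).$$
We bound the contribution of each rule to $\bar p_{t+1}(y)$.

- Rule 1 contributes, at $y=y_0$, at most $\alpha/q\le\pi/(\mu q)=e^{-\zeta}\lambda_1^{y_0}\pi$.
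- Rule 2 contributes at most $d\bar p_t(y+1)\le e^{-\zeta}\lambda_1^yu(y+1)$.
- Rule 3 contributes at most $\frac12(u*u)(y+2)\,(q^{-1}+e^{-2\zeta}\lambda_1^y)$. Since $y\le(1-\xi)H$, we have $q^{-1}=O(q^{-\xi})\lambda_1^y$. So the last factor is at most $e^{-\zeta}\lambda_1^y$.

Comparing these bounds with (6) proves (7) for $t+1$.

Suppose now that $|p_t|>H^{-3}$ for some $t$. At the first such time, (7) gives $|p_t'|\le\lambda^{\xi H}=q^{-\xi}$, so (2) holds. It remains to show that such a time exists.

***Step 3: The tree count diverges.*** Suppose instead that $|p_t|\le H^{-3}$ for all $t$, along a sequence $q\to\infty$. Let $w(y)=\liminf_ta^yp_t(y)$. By Fatou's lemma, $|w|\le a^H<\infty$. Define
$$\varpi(y)=a^{y_0}\pi\,\mathbb 1_{\{y=y_0\}}+\tfrac12(w*w)(y+2)\mathbb 1_{\{y\le(1-\xi)H\}}.$$
By (1), $a^{y_0}\pi=(m+o(1))H^{-2}$.

Equation (6), the bound $u\ge ap_t$ and Fatou's lemma give $w(y)\ge e^{-\zeta}(\varpi(y)+w(y+1))$ for $y\ge\xi H$. Iterating at most $H+1$ times yields
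$$w(y)\ge(1-o(1))\sum_{i\ge0}\varpi(y+i).$$

Define the rescaled measure $\omega_q(I)=H\sum_{y/H\in I}w(y)$, and fix $\xi\le x<x'\le1$. Every point of $[x'H,\infty)$ has at least $(x'-x)H-1$ integer translates in $[xH,x'H)$. Therefore
$$\omega_q([x,x'))\ge(1-o(1))(x'-x)\Big(m\,\mathbb 1\{x'<\theta\}+\tfrac12(\omega_q*\omega_q)\big([x'+\tfrac2H,1-\xi]\big)\Big).\tag{8}$$

We show by induction on $j$ that $\liminf_q\omega_q(I)\ge\int_If_j^\xi$ for every half-open interval $I$. This is trivial for $j=0$. If it holds for $j$, then
$$\liminf_q(\omega_q*\omega_q)(O)\ge\int_Of_j^\xi*f_j^\xi$$
for every open interval $O$, because $\{(x,x'):x+x'\in O\}$ is a countable disjoint union of half-open rectangles. Applying (8) on a fine partition of $I$ and taking Riemann sums gives the statement for $j+1$.

Finally, take $I=[1/4,3/8)$. Step 1 gives $\liminf_q\omega_q(I)\ge200/8=25$. On the other hand, $I+I\subset[1/2,3/4]$, so (8) gives $\omega_q(I)\ge(1-o(1))\,\omega_q(I)^2/16$. Since $\omega_q(I)$ is finite, it is at most $16+o(1)$. This is a contradiction. ∎

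## Appendix C. Proof of Proposition 3

We use two standard facts about a Poisson branching process with mean $b>1$ and generation sizes $N_j$ [16]. First, $N_j/b^j$ converges almost surely, and the limit is positive on survival. Second, $N_j/b^j$ is bounded in $L^k$ for every fixed $k$. Condition on $\sigma_o$ throughout.

***The true community.*** Consider a child joined to the root by an open edge. Since $a^h\ge H^4$, with probability $\beta-o(1)$ it has at least $H^{7/2}$ descendants $h$ generations below that are joined to it by open paths. Each of them lists $\sigma_o$ independently with probability at least $H^{-3}$. So the child supports $\sigma_o$ with probability at least $\beta-o(1)$. By Poisson thinning, at least two children support $\sigma_o$ with probability at least $\beta_2-o(1)$.

***A wrong community $c$.*** Let $N$ count the vertices in generations $0,\dots,h$ of the subtree of a child. Then $\mathsf EN^k=O(d^{kh})=H^{O(1)}$. Given the tree, each of these vertices has community $c$ with probability at most $1/q$. If none does, then support for $c$ requires $k$ conditionally independent false listings. The child therefore supports $c$ with probability at most
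$$\frac{\mathsf EN}{q}+\mathsf E[N^k]\,(2q^{-\xi})^k\le\frac{H^{O(1)}}q.$$
The number of supporting children is Poisson, so it is at least two with probability at most $H^{O(1)}/q^2$. A union bound over $c$ completes the proof. ∎

## Appendix D. Fractional Moment Computation

We prove Proposition 4 by induction on $t$. Constants never depend on $q$, on $t$, or on the test function $\psi$ below. All $o(\cdot)$ terms are uniform in $t$ and $\psi$.

### A. The posterior recursion

For a vector $W$ indexed by $[q]$, write $\langle W\rangle=q^{-1}\sum_cW(c)$. Products of vectors are taken coordinatewise. The coordinates of $X_t$ are exchangeable, lie in $[-1,q-1]$, and satisfy $\langle X_t\rangle=0$.

Take the following independent variables:

- $D\sim\mathrm{Poi}(d)$;
- copies $X^{(1)},X^{(2)},\dots$ of $X_t$, with $U_i\triangleq\lambda X^{(i)}$;
- a vector $U_0$ that is zero with probability $1-\alpha$, and otherwise equals $\mu(q\mathbb 1\{\cdot=T\}-1)$ for a uniform $T\in[q]$.

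Set $M_i=1+U_i$, $N=\prod_{i=0}^DM_i$ and $Z=\langle N\rangle$. Given $D$ and $\sigma_o=c$, the root's tag and the children's tagged subtrees are independent. Their densities with respect to their unconditional laws are the $M_i(c)$. Bayes' rule gives, for every $\varphi\ge0$,
$$\mathsf E\varphi(X_{t+1}(1))=\mathsf E\big[Z\varphi(N(1)/Z-1)\big].\tag{9}$$
Note that $Z\ge(1-\lambda)^D$.

Below, $K$ denotes a quantity bounded by $C^{D+1}$ for some constant $C$, so $\mathsf EK=O(1)$. Let $\Delta=\max_{i=0,1}\mathsf E|U_i(1)|\le2$. Expanding products shows that, for any product $R$ of distinct $M_i$,
$$\mathsf E[|R(c)-1|\mid D]\le K\Delta,\qquad \mathsf E\Big[\big|N(c)-1-\textstyle\sum_iU_i(c)\big|+|Z-1|\ \Big|\ D\Big]\le K\Delta^2.\tag{10}$$
The bound on $Z-1$ uses $\langle U_i\rangle=0$.

### B. The induction hypothesis

Take $m_1,\eta,\rho,\bar f$ from Proposition 1(b). Let
$$\Theta\triangleq e^{2\epsilon}(1+\epsilon)\Big(\frac{1+\epsilon}{1-4\epsilon}\Big)^{6/\lambda},$$
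and fix $0<\epsilon<\min\{\frac18,\frac12\log a\}$ so small that
$$e^{-\epsilon}m_1>m,\qquad e^{-\epsilon}\rho\ge\tfrac\Theta2\,\bar f*\bar f+\tfrac\eta2\quad\text{on }[0,1].\tag{11}$$

Large values of $X_t(1)$ are tracked by the measure $\nu_t$ on $[0,H]$ defined by
$$\nu_t(\psi)\triangleq\mathsf E\big[X_t(1)^\kappa\psi(\lg X_t(1));\,X_t(1)\ge1\big].$$
Let $\mathcal T$ be the class of positive integrable functions on $\mathbb R$ whose logarithm is $\epsilon$-Lipschitz. Put $y_*=\lg(\mu(q-1))$ and $I_*=[H-3\sqrt H,H]$. Define
$$\varpi\triangleq\frac{\delta_0+m_1\delta_{y_*}}{H^2}+\frac{\rho(y/H)+H^{1/4}\mathbb 1_{I_*}(y)}{H^3}\,\mathbb 1_{[0,H]}(y)\,dy,\qquad F(y)\triangleq\varpi((y,\infty)).$$
Then $F=O(H^{-2})$, and $H^2F(xH)\to\bar f(x)$ for almost every $x\in(0,1)$.

Small values are tracked separately. Since $d\lambda^2<1$, we can fix $r\in(1,2)$ with $\gamma\triangleq2^{2-r}d\lambda^r<1$. Let $\phi(x)=|x|^r$ for $|x|\le1$, and $\phi(x)=1+r(|x|-1)$ otherwise. Put $V_t=\mathsf E\phi(X_t(1))$.

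We prove that, for a suitable constant $A$ and all large $q$,
$$\text{(H1)}\quad\nu_t(\psi)\le\int\psi F\quad\text{for all }\psi\in\mathcal T,\qquad\qquad\text{(H2)}\quad V_t\le AH^{-2}.$$
Both hold at $t=0$, where $X_0=0$. Assume that they hold at $t$.

By (H1), for every $\psi\in\mathcal T$, every shift $s$ and every interval $I$,
$$\nu_t(\psi(\cdot+s))\le CH^{-2}\|\psi\|_1,\qquad \nu_t(I)\le CH^{-2}(|I|+1).\tag{12}$$
The second bound uses the test function $e^{-\epsilon\,\mathrm{dist}(\cdot,I)}$. In particular, the total mass is $|\nu_t|=O(1/H)$, so the induction proves Proposition 4.

By (H2), $\mathsf E|X_t(1)|\le V_t^{1/r}+V_t=o(1/H)$. Also $\mathsf E|U_0(1)|\le2\alpha\mu=q^{-\Omega(1)}$. Hence
$$\Delta=o(1/H).\tag{13}$$

### C. Small values: proof of (H2) at time $t+1$

Both partial derivatives of $(z,x)\mapsto z\phi(x/z)$ are bounded by $2$ in absolute value. So (9), (10) and (13) give
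$$V_{t+1}\le\mathsf E\phi\Big(\sum_{i=0}^DU_i(1)\Big)+o(H^{-2}).$$

We now use an inequality of von Bahr–Esseen type [14]. The derivative $\phi'$ is bounded by $r$, and it is $(r-1)$-Hölder with constant $r2^{2-r}$. Hence
$$\phi(x+y)\le\phi(x)+\phi'(x)y+\min\{2^{2-r}|y|^r,\,4|y|\}.$$
Add the independent centred variables $U_i(1)$ one at a time. This gives
$$V_{t+1}\le\gamma V_t+4d\,\mathsf E[X_t(1);X_t(1)\ge1]+o(H^{-2}).$$
The middle term equals $4d\int a^{-y}\nu_t(dy)$. By (12), it is at most $C_0H^{-2}$, where $C_0$ does not depend on $A$. So (H2) holds at $t+1$ with $A=2C_0/(1-\gamma)$.

### D. Large values: proof of (H1) at time $t+1$

Fix $\psi\in\mathcal T$. We may assume that $\psi$ decays at the maximal rate $\epsilon$ outside $[0,H]$, because this leaves $\nu_{t+1}(\psi)$ unchanged and can only lower $\int\psi F$. Then $\sup\psi$ and $\|\psi\|_1$ are both $O(\int_0^H\psi)$.

Let $\varphi(x)=x^\kappa\psi(\lg x)$ for $x>0$. By the choice of $\epsilon$, the derivative of $\log\varphi$ with respect to $\log x$ lies in $[1,3]$. Hence $G(L)\triangleq\varphi(L-1)/L$ is increasing on $(1,\infty)$, and
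$$G(L')\le G(L)\max\{1,L'/L\}^{6/\lambda}\qquad\text{for }L\ge1+\lambda,\ L'>1.$$
By (9), $\nu_{t+1}(\psi)=\mathsf E\Gamma$, where
$$\Gamma=N(1)\,G(N(1)/Z)\,\mathbb 1\{N(1)\ge2Z\}.$$

Call an index $i\le D$ *heavy* if $U_i(1)\ge\lambda$. For a child, this means $X^{(i)}(1)\ge1$. For $i=0$, it means that the root is tagged $1$. Let $S$ be the set of heavy indices, and write $M_S=\prod_{i\in S}M_i$ and $R=\prod_{i\notin S}M_i$. Then $R(1)\le2^{D+1}$. When $S\neq\emptyset$,
$$\Gamma\le\varphi(M_S(1)-1)\cdot\underbrace{R(1)\max\{1,R(1)/Z\}^{6/\lambda}}_{\triangleq\,Q}\ \le\ K\varphi\Big(\prod_{i\in S}U_i(1)\Big).\tag{14}$$
We split $\mathsf E\Gamma$ according to $S$.

***Case 1: $S=\emptyset$.*** Here $\Gamma\le K\psi(0)\mathbb 1\{N(1)\ge2Z\}$, and every $M_i(1)$ is less than $1+\lambda$. If $N(1)\ge2Z$, then one of the following holds:

- $Z<(3+\lambda)/4$;
- the product of all but the largest $M_i(1)$ exceeds $\frac{3+\lambda}{2(1+\lambda)}>1$, so two of the $U_i(1)$ exceed $c_0/D$ for a constant $c_0>0$.

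Given $D$, each event has probability at most $K\Delta^2$, by Markov's inequality and (10). This case contributes $o(H^{-2})\psi(0)$.

***Case 2: $S=\{i\}$.*** We have $Q\le1+K(|R(1)-1|+|Z-1|)$ and $Z-1=\langle M_i(R-1)\rangle$. Drop the requirement that the other indices are not heavy. By (10), this bound on $Q$ has mean at most $1+K\Delta$ given $D$ and $M_i$. The contribution is therefore at most
$$(1+O(\Delta))\Big(d\,\mathsf E[\varphi(\lambda X_t(1));X_t(1)\ge1]+\tfrac\alpha q\,\varphi(\mu(q-1))\Big).$$
By $d\lambda^\kappa=1$, (1), (12) and (13), this is at most
$$\nu_t(\psi(\cdot-1))+(m+o(1))H^{-2}\psi(y_*)+o(H^{-3})\|\psi\|_1.$$

***Case 3: $|S|\ge3$, or $|S|=2$ and $0\in S$.*** Use the last bound in (14), and integrate over one heavy child using (12). This gives a factor $O(H^{-2})\|\psi\|_1$. Every other heavy child gives a factor $O(1/H)$, and a heavy tag gives $O(H^{-2})$. There are at most $2^{D+1}$ sets $S$, so this case contributes $O(H^{-4})\|\psi\|_1$.

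***Case 4: $S=\{i,j\}$ with $i,j\ge1$.*** This case determines the constant. We must show that the other communities rarely make $Z$ noticeably smaller than $1$.

For a child with vectors $X$ and $M=1+\lambda X$, let $B$ be the least $u\ge2$ such that $\langle M\mathbb 1\{M>u\}\rangle\le\epsilon$. Then $B\le q$. For $u\ge2$, Markov's inequality gives
$$\mathsf P(B>u)\le\epsilon^{-1}\mathsf E[M(1);M(1)>u]\le Cu^{1-\kappa}|\nu_t|.$$
Hence $\mathsf EB^{\kappa-1}\le2+C|\nu_t|\log q=O(1)$.

Call a heavy child *regular* if $X(1)\ge\max\{\lambda^{-\sqrt H},\lambda^{\sqrt H}B\}$. Since $B$ is a symmetric function of $X$, and $\langle X_+\rangle=\langle X_-\rangle\le1$,
$$\mathsf E[X(1)^\kappa;\text{ heavy, not regular}]\le\nu_t([0,\sqrt H])+\lambda^{(\kappa-1)\sqrt H}\,\mathsf E\big[\langle X_+\rangle B^{\kappa-1}\big]=o(1/H).$$
By (14) and (12), pairs with an irregular member contribute $o(H^{-3})\|\psi\|_1$.

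Next consider pairs with $\lg X^{(i)}(1)+\lg X^{(j)}(1)\ge H-3\sqrt H$. Modify $\psi$ so that it decays at rate $\epsilon$ to the left of $I_*$, and apply (14) and (12). These pairs contribute $O(H^{-3})\int_{I_*}\psi$.

The remaining pairs satisfy
$$B_iB_j\le q\lambda^{\sqrt H},\qquad M_i(1)+M_j(1)=o(q),\qquad M_S(1)-1=(1+o(1))U_i(1)U_j(1).$$
Condition on $D$, on $M_i(1)$ and $M_j(1)$, and on the multisets of the other entries of $M_i$ and $M_j$. Those entries are then in independent uniformly random orders. Let $\widetilde M=M\mathbb 1\{M\le B\}$ and
$$\widetilde Z=\frac1q\sum_{c\ne1}\widetilde M_i(c)\widetilde M_j(c)\le\langle M_iM_j\rangle.$$
The conditional mean of $\widetilde Z$ is at least $(1-\epsilon-o(1))^2$.

For $x,x'\in\mathbb R^\ell$ and a uniform permutation $\tau$, the variance of $\sum_cx_cx'_{\tau(c)}$ is at most $\|x\|_2^2\|x'\|_2^2/(\ell-1)$ [17]. Since $\sum_c\widetilde M(c)^2\le qB$, the conditional variance of $\widetilde Z$ is at most $B_iB_j/(q-2)=o(1)$. Hence $\langle M_iM_j\rangle\ge1-3\epsilon$ with conditional probability $1-o(1)$.

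With $R=\prod_{l\ne i,j}M_l$, (10) shows that $|R(1)-1|$ and $|Z/\langle M_iM_j\rangle-1|$ have mean at most $K\Delta$ given $D,M_i,M_j$. So $R(1)\le1+\epsilon$ and $Z\ge1-4\epsilon$, except with conditional probability $K\cdot o(1)$. When both inequalities hold, $Q\le e^{-2\epsilon}\Theta$. In any case $Q\le K$ on $\{S=\{i,j\}\}$.

Now $\mathsf E\binom D2\lambda^{2\kappa}=\frac12$ and $\psi(\cdot-2)\le e^{2\epsilon}\psi$. The remaining pairs therefore contribute at most
$$\tfrac12(\Theta+o(1))\,(\nu_t*\nu_t)(\psi).$$

It remains to bound this convolution. Let $F_+=F\mathbb 1_{[0,H]}$ and $\bar\nu=F_+\,dy+CH^{-2}\delta_0$. Let $\psi'$ be any positive function on $[0,H]$ with $\epsilon$-Lipschitz logarithm. Applying (H1) to its fastest decaying extension gives $\nu_t(\psi')\le\bar\nu(\psi')$. Translation and integration against a positive measure preserve the $\epsilon$-Lipschitz property of the logarithm, so we may apply this bound twice:
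$$(\nu_t*\nu_t)(\psi)\le(\bar\nu*\bar\nu)(\psi)\le\int\psi\,(F_+*F_+)+O(H^{-4})\|\psi\|_1.$$
The part of the integral beyond $H$ is $O(H^{-3})\int_{I_*}\psi$. Since $H^2F_+(H\,\cdot)\to\bar f$ in $L^2$, we also have $H^3(F_+*F_+)(xH)\to(\bar f*\bar f)(x)$ uniformly in $x$.

***Combining the cases.*** Adding the four contributions gives
$$\begin{aligned}\nu_{t+1}(\psi)\le{}&\nu_t(\psi(\cdot-1))+\frac{o(1)\,\psi(0)+(m+o(1))\,\psi(y_*)}{H^2}\\&+\frac1{H^3}\int_0^H\psi(y)\Big[\tfrac\Theta2(\bar f*\bar f)(y/H)+o(1)+O(1)\mathbb 1_{I_*}(y)\Big]dy.\end{aligned}$$
By (11), the terms after the first sum to at most $e^{-\epsilon}\varpi(\psi)$ for large $q$. By (H1), the first term is at most $\int\psi(y-1)F(y)\,dy$. Finally, the definition of $F$ gives
$$\int\big(\psi(y)-\psi(y-1)\big)F(y)\,dy=\int\varpi(ds)\int_{s-1}^s\psi\ \ge\ e^{-\epsilon}\varpi(\psi).$$
Hence $\nu_{t+1}(\psi)\le\int\psi F$. This completes the induction and proves Proposition 4. ∎
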